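\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bb}{\widehat{b}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1:} \textit{#2}\smallskip}

\begin{document}

\title[A short proof of the regularity of stable solutions]{A short proof of the interior regularity of stable solutions for operators with variable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Erneta's interior estimates for stable solutions of $a_{ij}(x)u_{ij}+b_i(x)u_i+f(u)=0$ with $f\geq0$: a $W^{1,2+\gamma}$ bound in all dimensions and a H\"older bound for $n\leq 9$, both in terms of the $L^1$ norm of the solution.

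The earlier proofs show that the radial derivative controls either the solution or its full gradient. We bypass this step. Stability and the weak Harnack inequality imply that the infimum of the solution grows at most like $\sqrt N$ across $N$ scales, and a telescoping sum turns this into geometric decay. The proof is quantitative, $\gamma$ is explicit, and the H\"older exponent depends only on $n$.
\end{abstract}

\maketitle

\section{Introduction}

Given a domain $\Omega\subset\R^n$ and a function $f\in C^1(\R)$, we study stable solutions of
\begin{equation}\label{eq:pde}
-Lu=f(u)\quad\text{in }\Omega,\qquad\text{where}\quad Lu=a_{ij}(x)u_{ij}+b_i(x)u_i .
\end{equation}
Our aim is to give a simpler proof of the interior estimates obtained for this equation by Erneta \cite{E}.

For the Laplacian, the question of when stable solutions are bounded goes back to Crandall and Rabinowitz \cite{CR}. After the low-dimensional results of Nedev \cite{N} and Cabr\'e \cite{C4}, it was settled by Cabr\'e, Figalli, Ros-Oton, and Serra \cite{CFRS}, who proved a H\"older estimate for $f\geq 0$ and $n\leq9$. This range is sharp, since $-2\log|x|$ is a singular stable solution for $n\geq10$. Erneta extended the estimate to \eqref{eq:pde}, with constants that involve only one derivative of $a_{ij}$ and none of $b_i$.

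In dimensions $n\le 9$, stability bounds a weighted $L^2$ norm of the radial derivative by the $L^2$ norm of the full gradient. All the proofs that we know of in the optimal range then establish a reverse bound, in which the radial derivative controls the gradient or the function. This is done by compactness in \cite{CFRS}, and also in Luo's recent extension \cite{L} to $p$-Laplacian type operators with variable coefficients. Cabr\'e \cite{Crad,Cfull} replaced compactness by a Poincar\'e inequality involving only the radial derivative. Erneta adapted that inequality to $L$ by duality with a Neumann problem. For the Laplacian, Huang, Zhou, and Zou \cite{HZZ} have recently found a shorter proof of Cabr\'e's inequality, as well as a quantitative reverse bound that allows $f$ to change sign.

The proof given here needs no reverse bound. It also dispenses with the interpolation inequalities, Simon's absorption lemma, the coarea argument, the dyadic sums of error terms, and the Morrey embedding used in \cite{E}. We quote only the Sobolev inequality and two textbook estimates for supersolutions of linear equations (Theorem~\ref{thm:linear}). For the Laplacian, both of these follow at once from the mean value inequality.

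\subsection{Setting and stability}
The matrix $A(x)=(a_{ij}(x))$ is symmetric and Lipschitz, the vector field $b$ is bounded and measurable, and
\[
0<\lambda I\leq A(x)\leq\Lambda I,\qquad \Lip(A)+\|b\|_{L^\infty}\leq K .
\]
Matrices carry the Hilbert--Schmidt norm, repeated indices are summed, and we write $\langle p,q\rangle_A=A(x)p\cdot q$ and $|p|_A^2=\langle p,p\rangle_A$. Pointwise relations are understood almost everywhere. In divergence form,
\begin{equation}\label{eq:div}
Lu=\div(A\nabla u)+\bb\cdot\nabla u,\qquad \bb_i=b_i-\partial_ka_{ki}.
\end{equation}

A solution $u\in C^2(\Omega)$ of \eqref{eq:pde} is \emph{stable} if there is $\varphi\in C^2(\Omega)$ with
\begin{equation}\label{eq:stable}
\varphi>0\quad\text{and}\quad L\varphi+f'(u)\varphi\leq0\qquad\text{in }\Omega.
\end{equation}
The definition in \cite{E} also asks that $\varphi=0$ on $\partial\Omega$, which we will not use. Condition \eqref{eq:stable} passes to subdomains. It is preserved by affine changes of variables, and by adding a constant to $u$, which only translates $f$.

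\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $u\in C^2(B_1)\cap L^1(B_1)$ be a stable solution of $-Lu=f(u)$ in $B_1\subset\R^n$, where $f\in C^1(\R)$ and $f\geq0$.

Then
\begin{equation}\label{eq:main1}
\|\nabla u\|_{L^{2+\gamma}(B_{1/2})}\leq C\|u\|_{L^1(B_1)},
\end{equation}
with $\gamma=2/(n-1)$ for $n\geq3$ and $\gamma=1$ for $n\leq2$. Moreover,
\begin{equation}\label{eq:main2}
\|u\|_{C^\alpha(\overline B_{1/2})}\leq C\|u\|_{L^1(B_1)}\qquad\text{if }n\leq9 .
\end{equation}
Here $\alpha>0$ depends only on $n$, and $C$ depends only on $n$, $\lambda$, $\Lambda$, and $K$.
\end{theorem}

Since $\Lambda$ and $K$ are controlled by $\|A\|_{C^1}$ and $\|b\|_{C^0}$, this statement contains \cite[Theorem~1.1]{E}. It is slightly stronger: $\alpha$ does not depend on the ellipticity constants, $\gamma$ is explicit, and $u$ need not have third derivatives. For the Laplacian, the exponent $2+\gamma=2n/(n-1)$ already appears in \cite{HZZ}.

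\subsection{Structure of the proof}
Dimensions one and two follow from dimension three, so we assume $n\geq3$ unless otherwise stated. We work in a normalized class. For $0<\eps\leq1/8$, let $\cS_\eps$ be the set of \emph{nonnegative} functions $u\in C^2(\overline B_4)$ that are stable solutions in $B_4$ of some equation \eqref{eq:pde} with
\[
f\geq0,\qquad A(0)=I,\qquad \Lip(A)+\|b\|_{L^\infty}\leq\eps .
\]
We put $\cS=\cS_{1/8}$, and use the notation $r=|x|$ and $u_r=\frac{x}{|x|}\cdot\nabla u$. A constant is \emph{dimensional} if it depends only on $n$.

The first proposition holds in every dimension and gives \eqref{eq:main1}.

\begin{proposition}\label{prop:grad}
If $u\in\cS$, then
\[
\|\nabla u\|_{L^{2n/(n-1)}(B_1)}\leq C\|u\|_{L^1(B_2)},
\]
where $C$ is dimensional.
\end{proposition}

The second is a truncated form of the radial estimate of \cite{CFRS}, and is the only source of the restriction $n\leq9$. Since $\eps$ may depend on the truncation radius, the coefficients produce no singular error terms.

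\begin{proposition}\label{prop:rad}
Let $3\leq n\leq9$ and $0<\sigma<1/4$. There is $\eps=\eps(n,\sigma)>0$ such that every $u\in\cS_\eps$ satisfies
\[
\int_{B_{1/2}\setminus B_\sigma}r^{2-n}u_r^2\,dx\leq C\int_{B_1}|\nabla u|^2\,dx,
\]
where $C$ is dimensional, and in particular independent of $\sigma$.
\end{proposition}

The third is a one-sided estimate at the origin. Used at every point, it gives \eqref{eq:main2}.

\begin{proposition}\label{prop:decay}
Let $3\leq n\leq9$. There are positive dimensional constants $\eps_0$, $\alpha$, and $C$ such that every $u\in\cS_{\eps_0}$ satisfies
\[
u(0)\leq C\inf_{B_1}u\qquad\text{and}\qquad u(0)-u(x)\leq2|x|^\alpha u(0)\quad\text{for }x\in B_4 .
\]
\end{proposition}

The main new point is the passage from the first two propositions to the third. Let $M_j$ be the difference between $u(0)$ and the infimum of $u$ in the ball of radius $4^{1-j}$. By the Cauchy--Schwarz inequality and Proposition~\ref{prop:rad}, the spherical means of $u$ change across $N$ scales by at most $C\sqrt N$ times the $L^2$ norm of the gradient at the top scale. By Proposition~\ref{prop:grad} and the weak Harnack inequality, that norm is bounded by the gain of the infimum in a single step. This leads to
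\[
M_j-M_{j+N}\leq C\sqrt N\,(M_j-M_{j+1}).
\]
When we sum in $j$, both sides telescope, and the left one leaves $N$ terms. Hence $NM_{k+N}\leq C\sqrt N M_k$, which is geometric decay once $N$ is large.

Several other ingredients are taken from earlier work. The two test functions are those of Sternberg and Zumbrun \cite{SZ} and of \cite{CFRS}, and the use of $\div(|\nabla u|\nabla u)$ to bound the Hessian comes from \cite{CFRS}. The integral form of \eqref{eq:stable}, the affine normalization, and the Hessian bound for variable coefficients are from \cite{E}. We reprove what we need of these, treating both test functions with one inequality for vector fields. Our treatment of the critical set and of the normal second derivative is close to that of \cite{L}. The logarithmic estimate in Section~\ref{sec:grad}, and the idea of applying a Harnack inequality to $u-\inf u$, go back to Moser \cite{M}. Harnack-type bounds for supersolutions have been applied to stable solutions before, for instance in the Liouville theorems of Dupaigne and Farina \cite{DF} and inside the compactness argument of \cite{L}.

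\subsection{Outline of the article}
Section~\ref{sec:prelim} contains the linear estimates, the reduction to $\cS_\eps$, and the stability inequality. Section~\ref{sec:hess} proves the Hessian bound. Proposition~\ref{prop:grad} and \eqref{eq:main1} are proved in Section~\ref{sec:grad}, Proposition~\ref{prop:rad} in Section~\ref{sec:rad}, and Proposition~\ref{prop:decay} and \eqref{eq:main2} in Section~\ref{sec:holder}.

\section{Preliminaries: Normalization and the stability inequality}\label{sec:prelim}

\subsection{Two linear estimates}
The following classical facts concern arbitrary supersolutions. They involve neither stability nor the condition $n\leq9$.

\begin{theorem}[{\cite[Theorems 8.18 and 9.20]{GT}}]\label{thm:linear}
There is $C=C(n,\lambda,\Lambda,K)$ with the following properties.
\begin{enumerate}
\item[(a)] If $w\in C^2(\overline B_4)$, $w\geq0$, and $Lw\leq0$ in $B_4$, then $\|w\|_{L^1(B_2)}\leq C\inf_{B_1}w$.
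\item[(b)] If $w\in C^2(B_1)$ and $Lw\leq0$ in $B_1$, then $w\geq-C\|w\|_{L^1(B_1)}$ in $B_{3/4}$.
\end{enumerate}
\end{theorem}

Part (a) is the weak Harnack inequality, with exponent $1$, for the operator \eqref{eq:div}. Part (b) is the local maximum principle, with exponent $1$, applied to $-w$ in balls of radius $1/8$.

\subsection{Normalization}\label{sec:norm}
For $u\in\cS_\eps$ we have, in $B_4$,
\[
|A-I|\leq4\eps,\qquad \tfrac12I\leq A\leq\tfrac32I,\qquad |\bb|\leq C(n)\eps,\qquad Lu\leq0 .
\]
In particular, Theorem~\ref{thm:linear}(a) applies to $u$ with a dimensional constant. For $0<\rho\leq1$, the function $u(\rho\,\cdot)$ solves an equation with coefficients $A(\rho\,\cdot)$ and $\rho b(\rho\,\cdot)$. Thus
\begin{equation}\label{eq:scale}
u\in\cS_\eps\quad\Longrightarrow\quad u(\rho\,\cdot)-\inf_{B_{4\rho}}u\in\cS_\eps .
\end{equation}

Now let $u$ be as in Theorem~\ref{thm:main} and fix $\eps\in(0,1/8]$. By Theorem~\ref{thm:linear}(b), after adding $C\|u\|_{L^1(B_1)}$ to $u$ we may assume that $u\geq0$ in $B_{3/4}$. For $y\in\overline B_{1/2}$ and $0<\rho<1/(16\sqrt\Lambda)$, set
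\[
T_y=\rho A(y)^{1/2},\qquad u^y(x)=u(y+T_yx).
\]
Then $y+T_y\overline B_4\subset B_{3/4}$, and $u^y$ is a nonnegative stable solution in $B_4$ with nonlinearity $\rho^2f$ and coefficients
\[
A^y(x)=A(y)^{-1/2}A(y+T_yx)A(y)^{-1/2},\qquad b^y(x)=\rho A(y)^{-1/2}b(y+T_yx).
\]
We have $A^y(0)=I$ and $\Lip(A^y)+\|b^y\|_{L^\infty}\leq\rho K\sqrt\Lambda/\lambda$. We choose $\rho$ so that the last quantity is at most $\eps$, and let $\kappa=\rho\sqrt\lambda$. For all $y\in\overline B_{1/2}$ we then have
\begin{equation}\label{eq:local}
u^y\in\cS_\eps,\qquad \|u^y\|_{L^1(B_2)}\leq C\|u\|_{L^1(B_1)},\qquad B_\kappa(y)\subset y+T_yB_1,
\end{equation}
where $\rho$, $\kappa$, and $C$ depend only on $n$, $\lambda$, $\Lambda$, $K$, and $\eps$.

\subsection{The stability inequality}
From now on $C$ is dimensional, except in the proofs of \eqref{eq:main1} and \eqref{eq:main2}. Integrals with no domain are taken over $B_4$.

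We will apply the next lemma both to the function $\varphi$ in \eqref{eq:stable} and to the solution itself.

\begin{lemma}\label{lem:picone}
Let $V$ be continuous, and let $\varphi\in C^2(B_4)$ be positive with $L\varphi+V\varphi\leq0$. Let $\xi$ be Lipschitz with compact support in $B_4$, and put $P=\nabla\xi-\frac12\xi A^{-1}\bb$. Then
\[
\int V\xi^2+\int|\xi\nabla\log\varphi-P|_A^2\leq\int|P|_A^2 .
\]
\end{lemma}

\begin{proof}
Let $W=\xi\nabla\log\varphi$. We multiply the inequality by $\xi^2/\varphi$ and integrate by parts using \eqref{eq:div}. This gives
\[
\int V\xi^2\leq\int\Big(2\langle W,\nabla\xi\rangle_A-|W|_A^2-\xi\,\bb\cdot W\Big)=\int\Big(|P|_A^2-|W-P|_A^2\Big).\qedhere
\]
\end{proof}

Both of our test functions are derivatives of $u$ along a vector field. For these, the nonlinearity can be eliminated once and for all.

\begin{lemma}\label{lem:inner}
Let $u\in\cS_\eps$, and let $X$ be a Lipschitz vector field with compact support in $B_4$. Put $\xi=X\cdot\nabla u$ and
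\[
Q_A(X)=\big\langle\nabla X^k,\ \xi\nabla u_k-u_k\nabla\xi\big\rangle_A .
\]
Then
\begin{equation}\label{eq:inner}
\int Q_A(X)\leq C\eps\int|X||\nabla u|\Big(|X||D^2u|+(|X|+|DX|)|\nabla u|\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $Z=\xi X$. For locally Lipschitz $F$ we have $\int\partial_iF\,\partial_kZ^k=\int\partial_kF\,\partial_iZ^k$, as one sees by mollifying $Z$. Using the equation, and this identity with $F=a_{ij}u_j$, we find
\begin{align*}
\int f'(u)\xi^2=-\int f(u)\div Z
&=\int\partial_k(a_{ij}u_j)\,\partial_iZ^k+\int(\bb\cdot\nabla u)\div Z\\
&\geq\int\langle\nabla u_k,\nabla Z^k\rangle_A-C\eps\int|\nabla u||DZ| .
\end{align*}
On the other hand, \eqref{eq:stable} and Lemma~\ref{lem:picone} with $V=f'(u)$ give
\[
\int f'(u)\xi^2\leq\int|\nabla\xi|_A^2+C\eps\int\big(|\xi||\nabla\xi|+\xi^2\big).
\]
Since $\nabla Z^k=\xi\nabla X^k+X^k\nabla\xi$ and $\nabla\xi=X^k\nabla u_k+u_k\nabla X^k$, we have
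\[
\langle\nabla u_k,\nabla Z^k\rangle_A-|\nabla\xi|_A^2=Q_A(X).
\]
It remains to bound the error terms by means of $|\xi|\leq|X||\nabla u|$, $|\nabla\xi|\leq|X||D^2u|+|DX||\nabla u|$, and $|DZ|\leq|X||\nabla\xi|+|\xi||DX|$.
\end{proof}

\section{The Hessian estimate}\label{sec:hess}

Here we take $X$ normal to the level sets of $u$.

\begin{lemma}\label{lem:hess}
If $u\in\cS$ and $\eta\in C_c^1(B_4)$, then
\begin{equation}\label{eq:hess}
\int|\nabla u||D^2u|\,\eta^2\leq C\int|\nabla u|^2\big(\eta^2+|\nabla\eta|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Call $H$ and $G$ the integrals on the left and on the right of \eqref{eq:hess}. In the open set $U=B_4\cap\{\nabla u\neq0\}$, define
\[
\nu=\frac{\nabla u}{|\nabla u|},\qquad u_{\nu\nu}=D^2u\,\nu\cdot\nu,\qquad \cA=|\nabla u||D\nu|,
\]
and let $\cA=0$ outside $U$. With $\Pi=I-\nu\otimes\nu$, we have $|\nabla u|D\nu=\Pi D^2u$ and $D^2u-u_{\nu\nu}\,\nu\otimes\nu=\Pi D^2u+(\nu\otimes\nu)D^2u\,\Pi$. Since $D^2u$ is symmetric, it follows that
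\begin{equation}\label{eq:split}
\cA\leq|D^2u|\qquad\text{and}\qquad|D^2u-u_{\nu\nu}\,\nu\otimes\nu|\leq2\cA\qquad\text{in }U.
\end{equation}

\step{1}{We show that $\int\cA^2\eta^2\leq C(G+H)$.}

Let $g\in C_c^1(U)$ and $X=g\nu$, so that $\xi=g|\nabla u|$. From $u_k=|\nabla u|\nu_k$ we get
\[
\nabla X^k=g\nabla\nu_k+\nu_k\nabla g,\qquad \xi\nabla u_k-u_k\nabla\xi=|\nabla u|^2(g\nabla\nu_k-\nu_k\nabla g).
\]
Therefore
\[
Q_A(X)=|\nabla u|^2\Big(g^2\sum_k|\nabla\nu_k|_A^2-|\nabla g|_A^2\Big)\geq\tfrac12\cA^2g^2-\tfrac32|\nabla u|^2|\nabla g|^2 .
\]
Since $|DX||\nabla u|\leq|\nabla g||\nabla u|+|g||D^2u|$, Lemma~\ref{lem:inner} yields
\[
\int\cA^2g^2\leq C\int|\nabla u|^2\big(g^2+|\nabla g|^2\big)+C\int|\nabla u||D^2u|\,g^2 .
\]
We choose $g=\eta\,\chi(|\nabla u|/\delta)$, where $\chi$ is smooth and nondecreasing, $\chi=0$ on $[0,1]$, and $\chi=1$ on $[2,\infty)$. Then
\[
|\nabla u||\nabla g|\leq|\nabla u||\nabla\eta|+C|\eta||D^2u|\,\mathbf 1_{\{\delta\leq|\nabla u|\leq2\delta\}} .
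\]
The last term tends to zero in $L^2$ as $\delta\to0$, by dominated convergence. Passing to the limit proves Step 1.

\step{2}{Conclusion.}

By \eqref{eq:split} and $f\geq0$, in $U$ we have $0\geq Lu\geq|\nu|_A^2\,u_{\nu\nu}-C\cA-|\nabla u|$. Hence the positive part of $u_{\nu\nu}$ is at most $C(\cA+|\nabla u|)$, and
\[
|D^2u|\leq|u_{\nu\nu}|+2\cA\leq-u_{\nu\nu}+C(\cA+|\nabla u|).
\]
Again by \eqref{eq:split},
\[
\div(|\nabla u|\nabla u)=|\nabla u|(\Delta u+u_{\nu\nu})\leq|\nabla u|(2u_{\nu\nu}+C\cA).
\]
Together, these inequalities give
\[
|\nabla u||D^2u|\leq-\tfrac12\div(|\nabla u|\nabla u)+C|\nabla u|(\cA+|\nabla u|).
\]
This also holds outside $U$, where the $C^1$ field $|\nabla u|\nabla u$ has zero derivative. We multiply by $\eta^2$, integrate by parts, and use Cauchy--Schwarz and Step 1 to obtain
\[
H\leq CG+C\sqrt{G(G+H)}\leq CG+\tfrac12H .
\]
Since $H$ is finite, \eqref{eq:hess} follows.
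\end{proof}

\section{The $W^{1,2+\gamma}$ estimate}\label{sec:grad}

Lemma~\ref{lem:hess} bounds $|\nabla u|^2$ in $W^{1,1}$, so the Sobolev inequality gives a reverse H\"older inequality for $\nabla u$. A high power of the cut-off lowers the exponent on its right-hand side to $2/3$, and at that exponent it is enough to know that $u$ is a nonnegative supersolution.

\begin{proof}[Proof of Proposition~\ref{prop:grad}]
Let $p=2n/(n-1)$ and $m=2n+1$. Fix $\zeta\in C_c^\infty(B_2)$ with $0\leq\zeta\leq1$ and $\zeta=1$ in $B_1$, and put $\eta=\zeta^m$. By the Sobolev inequality $\|g\|_{L^{n/(n-1)}}\leq C\|\nabla g\|_{L^1}$ for $g=\eta^2|\nabla u|^2$, and by Lemma~\ref{lem:hess},
\[
\|\eta\nabla u\|_{L^p}^2\leq C\int|\nabla u|^2\big(\eta^2+|\nabla\eta|^2\big)\leq C\int\zeta^{2m-2}|\nabla u|^2=C\int_{B_2}|\eta\nabla u|^{2-\frac2m}|\nabla u|^{\frac2m}.
\]
Our choice of $m$ gives $\frac1p\big(2-\frac2m\big)+\frac3m=1$. By H\"older's inequality, the last integral is at most $\|\eta\nabla u\|_{L^p}^{2-2/m}\|\nabla u\|_{L^{2/3}(B_2)}^{2/m}$. Hence
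\begin{equation}\label{eq:reverse}
\|\nabla u\|_{L^p(B_1)}\leq C\|\nabla u\|_{L^{2/3}(B_2)} .
\end{equation}

Next, for $\delta>0$, we apply Lemma~\ref{lem:picone} with $V=0$, $\varphi=u+\delta$, and a fixed $\xi\in C_c^\infty(B_4)$ equal to $1$ in $B_2$. Since $|P|\leq C$, we get $\|\nabla\log(u+\delta)\|_{L^2(B_2)}\leq C$. By H\"older's inequality,
\[
\|\nabla u\|_{L^{2/3}(B_2)}\leq\|\nabla\log(u+\delta)\|_{L^2(B_2)}\|u+\delta\|_{L^1(B_2)}\leq C\|u+\delta\|_{L^1(B_2)} .
\]
We let $\delta\to0$ and insert the result in \eqref{eq:reverse}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main1} in Theorem~\ref{thm:main}]
Here $C$ depends on $n$, $\lambda$, $\Lambda$, and $K$. For $n\geq3$, we use \eqref{eq:local} with $\eps=1/8$ and apply Proposition~\ref{prop:grad} to $u^y$. This gives
\begin{equation}\label{eq:gradlocal}
\|\nabla u\|_{L^{2n/(n-1)}(B_\kappa(y))}\leq C\|u\|_{L^1(B_1)}\qquad\text{for all }y\in\overline B_{1/2},
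\end{equation}
and \eqref{eq:main1} follows by covering $B_{1/2}$ with such balls.

For $n\leq2$, we regard $u$, $\varphi$, $A$, and $b$ as functions on the unit ball of $\R^3$ that do not depend on the last $3-n$ variables. We complete $A$ with the diagonal block $\lambda I$, and $b$ with zeros. Then $u$ is a stable solution in dimension three, and its $L^1$ norm has increased at most by a factor $4$. Now \eqref{eq:gradlocal} at the points $(y,0)$ bounds $\nabla u$ in $L^3$ on the $n$-dimensional balls $B_{\kappa/2}(y)$, and we conclude as before.
\end{proof}

\section{The weighted $L^2$ estimate for the radial derivative}\label{sec:rad}

We now take a radial field $X$ in Lemma~\ref{lem:inner}.

\begin{proof}[Proof of Proposition~\ref{prop:rad}]
Fix a smooth function $\zeta(r)$ with $\zeta=1$ for $r\leq1/2$ and $\zeta=0$ for $r\geq3/4$. Let
\[
\eta(r)=\max\{r,\sigma\}^{\frac{2-n}2}\zeta(r),\qquad X=\eta x,\qquad v=x\cdot\nabla u,
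\]
so that $\xi=\eta v$. We write $C_\sigma$ for constants that depend only on $n$ and $\sigma$.

\step{1}{We replace $A$ by the identity.}

The field $X$ vanishes outside $B_{3/4}$, and $|X|+|DX|\leq C_\sigma$. Since $|A-I|\leq4\eps$, both $\int|Q_A(X)-Q_I(X)|$ and the right-hand side of \eqref{eq:inner} are at most
\[
C_\sigma\eps\int_{B_{3/4}}\big(|\nabla u||D^2u|+|\nabla u|^2\big).
\]
By Lemma~\ref{lem:inner}, and by Lemma~\ref{lem:hess} with a cut-off in $C_c^1(B_1)$ equal to $1$ in $B_{3/4}$,
\begin{equation}\label{eq:frozen}
\int Q_I(X)\leq C_\sigma\eps\int_{B_1}|\nabla u|^2 .
\end{equation}

\step{2}{We compute $\int Q_I(X)$ and conclude.}

Using $\nabla X^k=\eta e_k+x_k\nabla\eta$ and $x_k\nabla u_k=\nabla v-\nabla u$, we find
\[
Q_I(X)=\eta^2(v\Delta u-\nabla u\cdot\nabla v)-v\nabla u\cdot\nabla(\eta^2)-v^2|\nabla\eta|^2 .
\]
We insert the Pohozaev identity
\[
v\Delta u-\nabla u\cdot\nabla v=\div\big(v\nabla u-|\nabla u|^2x\big)+(n-2)|\nabla u|^2
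\]
and integrate by parts. Since $v=ru_r$ and $\eta$ is radial, the result is
\[
\int Q_I(X)=\int\Big\{\big((n-2)\eta^2+2r\eta\eta'\big)|\nabla u|^2-\big(4r\eta\eta'+(r\eta')^2\big)u_r^2\Big\}.
\]
In $B_\sigma$ we have $\eta'=0$, so the integrand is nonnegative. In $B_{1/2}\setminus B_\sigma$ we have $r\eta'=\frac{2-n}2\eta$, so the integrand equals $\frac14(n-2)(10-n)\,r^{2-n}u_r^2$. In $B_{3/4}\setminus B_{1/2}$ it is at least $-C|\nabla u|^2$, with $C$ independent of $\sigma$. Thus \eqref{eq:frozen} gives
\[
\frac{(n-2)(10-n)}4\int_{B_{1/2}\setminus B_\sigma}r^{2-n}u_r^2\leq(C+C_\sigma\eps)\int_{B_1}|\nabla u|^2 .
\]
The factor on the left is positive for $3\leq n\leq9$. We finish by choosing $\eps\leq1/8$ with $C_\sigma\eps\leq1$.
\end{proof}

\section{Proof of the $C^\alpha$ estimate}\label{sec:holder}

\begin{proof}[Proof of Proposition~\ref{prop:decay}]
There are three steps.

\step{1}{Let $N\geq3$ be an integer, let $\sigma=4^{1-N}$, and let $\eps=\eps(n,\sigma)$ be given by Proposition~\ref{prop:rad}. We show that
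\begin{equation}\label{eq:sqrt}
\inf_{B_\sigma}u\leq C_0\sqrt N\,\inf_{B_1}u\qquad\text{for all }u\in\cS_\eps,
\end{equation}
where $C_0$ is dimensional, and in particular independent of $N$.}

For $\theta\in\partial B_1$ and $s\in(1/4,1/2)$,
\[
\inf_{B_\sigma}u\leq u(\sigma\theta)\leq u(s\theta)+\int_\sigma^{1/2}|u_r(t\theta)|\,dt .
\]
We average in $\theta$ and $s$ and apply Cauchy--Schwarz. Since $\int_{B_{1/2}\setminus B_\sigma}r^{-n}\,dx\leq CN$, we obtain
\begin{align*}
\inf_{B_\sigma}u&\leq C\|u\|_{L^1(B_{1/2})}+C\int_{B_{1/2}\setminus B_\sigma}r^{1-n}|u_r|\,dx\\
&\leq C\|u\|_{L^1(B_{1/2})}+C\sqrt N\Big(\int_{B_{1/2}\setminus B_\sigma}r^{2-n}u_r^2\,dx\Big)^{1/2}.
\end{align*}
By Propositions~\ref{prop:rad} and~\ref{prop:grad}, the right-hand side is at most $C\sqrt N\|u\|_{L^1(B_2)}$. Theorem~\ref{thm:linear}(a) now gives \eqref{eq:sqrt}.

\step{2}{Fix an integer $N\geq\max\{3,4C_0^2\}$, and let $\sigma$ and $\eps_0=\eps(n,\sigma)$ be as in Step 1. For $u\in\cS_{\eps_0}$ and $j\geq0$, put
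\[
M_j=u(0)-\inf_{B_{4^{1-j}}}u .
\]
We show that $M_{k+N}\leq\frac12M_k$ for all $k\geq0$.}

The sequence $M_j$ is nonincreasing, and it tends to zero because $u$ is continuous. By \eqref{eq:scale}, we may apply \eqref{eq:sqrt} to $u(4^{-j}\cdot)-\inf_{B_{4^{1-j}}}u$. The infima of this function in $B_\sigma$ and in $B_1$ are $M_j-M_{j+N}$ and $M_j-M_{j+1}$, respectively. Therefore
\[
M_j-M_{j+N}\leq C_0\sqrt N\,(M_j-M_{j+1})\qquad\text{for all }j\geq0 .
\]
Summing over $j\geq k$, we get
\[
M_k+M_{k+1}+\dots+M_{k+N-1}\leq C_0\sqrt N\,M_k .
\]
The left-hand side is at least $NM_{k+N}$, and $C_0/\sqrt N\leq1/2$. This proves Step 2.

\step{3}{Conclusion.}

Since $u\geq0$, we have $M_0\leq u(0)$, and hence $M_{kN}\leq2^{-k}u(0)$ for all $k\geq0$. For $k=1$ this reads $u(0)\leq2\inf_{B_\sigma}u$, and \eqref{eq:sqrt} gives the first claim.

For the second, let $\alpha=1/(2N)$. Given $x\in B_4\setminus\{0\}$, choose $k\geq0$ with $4^{1-(k+1)N}\leq|x|<4^{1-kN}$. Then $|x|^\alpha\geq2^{-k-1}$, so
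\[
u(0)-u(x)\leq M_{kN}\leq2^{-k}u(0)\leq2|x|^\alpha u(0).\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:main2} in Theorem~\ref{thm:main}]
Here $C$ depends on $n$, $\lambda$, $\Lambda$, and $K$. Adding variables as in the proof of \eqref{eq:main1}, we may assume that $3\leq n\leq9$. We normalize $u$ as in Section~\ref{sec:norm} with $\eps=\eps_0$, and apply Proposition~\ref{prop:decay} to $u^y$. By \eqref{eq:local}, for every $y\in\overline B_{1/2}$,
\[
0\leq u(y)\leq C\inf_{B_1}u^y\leq C\|u\|_{L^1(B_1)}
\]
and
\[
u(y)-u(z)\leq C|y-z|^\alpha\|u\|_{L^1(B_1)}\qquad\text{for }z\in B_\kappa(y).
\]
By the first bound, the second one also holds for $z\in\overline B_{1/2}$ with $|y-z|\geq\kappa$. It therefore holds for all $y,z\in\overline B_{1/2}$, and exchanging $y$ and $z$ gives \eqref{eq:main2}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{C4} X. Cabr\'e, \emph{Regularity of minimizers of semilinear elliptic problems up to dimension 4}, Comm. Pure Appl. Math. \textbf{63} (2010), 1362--1380.

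\bibitem{Crad} X. Cabr\'e, \emph{Estimates controlling a function by only its radial derivative and applications to stable solutions of elliptic equations}, arXiv:2211.13033.

\bibitem{Cfull} X. Cabr\'e, \emph{H\"older regularity of stable solutions to elliptic equations up to $\R^9$: full quantitative proofs}, arXiv:2205.11352.

\bibitem{CFRS} X. Cabr\'e, A. Figalli, X. Ros-Oton, and J. Serra, \emph{Stable solutions to semilinear elliptic equations are smooth up to dimension 9}, Acta Math. \textbf{224} (2020), 187--252.

\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, \emph{Some continuation and variational methods for positive solutions of nonlinear elliptic eigenvalue problems}, Arch. Rational Mech. Anal. \textbf{58} (1975), 207--218.

\bibitem{DF} L. Dupaigne and A. Farina, \emph{Classification and Liouville-type theorems for semilinear elliptic equations in unbounded domains}, Anal. PDE \textbf{15} (2022), 551--566.

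\bibitem{E} I. U. Erneta, \emph{Stable solutions to semilinear elliptic equations for operators with variable coefficients}, arXiv:2206.01572.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Classics in Mathematics, Springer, Berlin, 2001.

\bibitem{HZZ} L.-H. Huang, Y. Zhou, and W. Zou, \emph{Interior regularity for stable solutions of semilinear elliptic equations with sign-changing nonlinearities}, arXiv:2610.21641.

\bibitem{L} W. Luo, \emph{Stable solutions to $p$-Laplacian type equations with variable coefficients}, arXiv:2611.00730.

\bibitem{M} J. Moser, \emph{On Harnack's theorem for elliptic differential equations}, Comm. Pure Appl. Math. \textbf{14} (1961), 577--591.

\bibitem{N} G. Nedev, \emph{Regularity of the extremal solution of semilinear elliptic equations}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{330} (2000), 997--1002.

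\bibitem{SZ} P. Sternberg and K. Zumbrun, \emph{Connectivity of phase boundaries in strictly convex domains}, Arch. Rational Mech. Anal. \textbf{141} (1998), 375--400.

\end{thebibliography}

\end{document}
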